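\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{scheme}{Algorithm 1}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Zu}{\mathcal{Z}_{[0,1]}}
\newcommand{\boldC}{\mathbf{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\zin}{z_{\mathrm{in}}}
\newcommand{\umin}{u_{\min}}
\newcommand{\zmin}{z_{\min}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dist}{dist}
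\DeclareMathOperator{\argmin}{argmin}

\begin{document}

\title[A short convergence proof for a damage scheme]{A short proof that local minimization combined with alternate minimization approximates balanced viscosity solutions of a damage model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase-field energies for rate-independent damage are not convex, so the evolutions they drive may jump. Boddin, R\"orentrop, Knees and Mosler proved that the local minimization scheme of Efendiev and Mielke, with alternate minimization as its inner loop, converges to a parameterized balanced viscosity solution. We give a short and self-contained proof of their theorem. It rests on the fact that each discrete velocity maximizes the driving force over one fixed convex set. A telescoping sum turns this into the a priori estimate, and Fatou's lemma carries it to the limit, where it yields both the complementarity condition and the energy dissipation balance. Lagrange multipliers and discrete energy balances are not needed. The argument also shows that the interpolants converge uniformly in the norm of the state space.
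\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

Phase-field models replace a crack by a scalar damage variable $z$, coupled to the displacement $u$ through an energy of Ambrosio--Tortorelli type \cite{AT92,BFM08}. This energy is convex in each variable but not in the pair, and a rate-independent evolution can therefore jump under smooth loading. Solution concepts differ in the jumps they admit \cite{MR15}. Balanced viscosity (BV) solutions, treated abstractly in \cite{MRS16} and for damage in \cite{KRZ13}, resolve each jump by a viscous transition. In parameterized form they are curves $s\mapsto(\hat t(s),\hat u(s),\hat z(s))$ along which the physical time $\hat t$ may stand still.

Two devices are available for computing such curves. Alternate minimization exploits the separate convexity; it is analyzed on its own in \cite{KN17} and with viscosity in \cite{Alm20}. The scheme of Efendiev and Mielke \cite{EM06} restricts each increment of $z$ to a ball of radius $\rho$ and adapts the time step to the increment. In infinite dimensions this scheme and its variants are studied in \cite{Neg14,Kne19,Sie21,AM22}. Boddin, R\"orentrop, Knees and Mosler combined the two devices and proved convergence to a parameterized BV solution as $\rho\to0$ \cite[Theorem~3.15]{BRKM22}.

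Their proof builds on those of Knees \cite{Kne19} and Sievers \cite{Sie21}, and these three are the works closest to ours. The established route begins with an energy bound from Gr\"onwall's lemma and an optimality system with a Lagrange multiplier. From these one derives a length estimate, a discrete complementarity condition, and a discrete energy balance with a remainder that has to be estimated. The two discrete relations are taken to the limit separately, by lower semicontinuity theorems for integral functionals. Finally, the resulting energy inequality is improved to an equality.

In this paper we prove the theorem of \cite{BRKM22} in full without this machinery. Let $B$ be the set of non-positive velocities of norm at most one in the space $\calV$ that measures the increments. Let $F$ be the driving force minus the damage threshold, and put $\lambda=\sup_{v\in B}\langle F,v\rangle$. The only information we keep from the inner loop is that $u$ is in equilibrium and that the discrete velocity attains this supremum. Comparing two consecutive steps bounds the velocities in $L^2$ with values in $H^1(\Omega)$, and this one bound controls the number of steps as well. In the limit, Fatou's lemma gives
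\[
\int_0^S\lambda\ds\le\int_0^S\langle F,\hat z'\rangle\ds,
\qquad\text{while pointwise}\qquad
\langle F,\hat z'\rangle\le\norm{\hat z'}_\calV\,\lambda\le(1-\hat t')\,\lambda\le\lambda .
\]
Hence equality holds throughout. The last equality is the complementarity condition. The first is, by the chain rule, the energy dissipation balance.

The ingredients have the following origins. Restricting the dissipation potential to the unit ball goes back to \cite{EM06}, see also \cite{MZ14}, and estimates in which the slope $\lambda$ is not weighted by the speed are in the spirit of \cite{EM06,Neg14}. The unilateral slope is written as a supremum in \cite{Neg19,Alm20}, and its identification with a distance is essentially \cite[Lemma~A.1]{Kne19}. The comparison of consecutive steps together with Ehrling's lemma is taken from \cite{Kne19}, and the $L^2$ bound on the velocity is due to Sievers, see \cite{Sie21,BRKM22}. The truncation argument and the Lipschitz estimate for the displacement come from \cite{KRZ13}. Our limit passage is an instance of the classical monotonicity argument for doubly nonlinear equations, cf.\ \cite{CV90}. What we add is the observation that, once the proof is organized around the maximality of the velocity, nothing more is required. Apart from textbook functional analysis, the only result we quote is the elliptic regularity theorem of \cite{HMW11}, which is already needed to state the hypotheses.

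\section{Set-up and notation}\label{sec:setup}

The setting is that of \cite{BRKM22}. The domain $\Omega\subset\R^2$ is bounded and Lipschitz. Its boundary consists of an open Dirichlet part $\Gamma_D$ of positive length and a Neumann part, and this decomposition is regular in Gr\"oger's sense. Constants $T,\kappa,\eta>0$ are fixed.

\subsection{Function spaces}
We write $\norm{\cdot}_m$ for the norm of $L^m(\Omega)$ and $m'$ for the conjugate exponent. Let
\[
\calU^m=\{u\in W^{1,m}(\Omega,\R^2):u|_{\Gamma_D}=0\},\qquad \calU=\calU^2,\qquad \calZ=H^1(\Omega),\qquad \calV=L^\alpha(\Omega),
\]
with $\alpha<\infty$ as in \eqref{eq:data} below. The inner product of $\calZ$ is $(z,v)_\calZ=\int_\Omega zv+\nabla z\cdot\nabla v\dx$, and $\Zu$ is the set of $z\in\calZ$ with $0\le z\le1$ a.e. For $1\le m<\infty$ the embedding $\calZ\subset L^m(\Omega)$ is dense and compact. Thus $\calV^*\subset\calZ^*$, and by Ehrling's lemma \cite[Lemma~8]{Sim87} each $\epsilon>0$ admits a constant $C_{\epsilon,m}$ with
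\begin{equation}\label{eq:ehrling}
\norm{v}_m^2\le\epsilon\norm{v}_\calZ^2+C_{\epsilon,m}\norm{v}_1^2\qquad\text{for all }v\in\calZ.
\end{equation}

\subsection{Energy functional and dissipation potential}
The elasticity tensor $\boldC$ is bounded, measurable, symmetric and uniformly positive definite on symmetric matrices. With $\varepsilon(u)=\frac12(\nabla u+\nabla u^{\mathsf T})$ and $W(u)=\boldC\varepsilon(u):\varepsilon(u)$, the energy and the dissipation potential are
\begin{gather*}
\calE(t,u,z)=\frac\kappa2\norm{z}_\calZ^2+\frac12\int_\Omega(z^2+\eta)W(u)\dx-\langle\ell(t),u\rangle,\\
\calR(v)=\begin{cases}-\kappa\int_\Omega v\dx&\text{if }v\le0\text{ a.e.},\\ \infty&\text{otherwise.}\end{cases}
\end{gather*}
We put $\partial\calR(0)=\{\omega\in\calZ^*:\langle\omega,v\rangle\le\calR(v)\text{ for all }v\in\calZ\}$. For $\zeta\in\calZ^*$ we define, with $\inf\emptyset=\infty$,
\[
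\dist_{\calV^*}(\zeta,\partial\calR(0))=\inf\{\norm{\zeta-\omega}_{\calV^*}:\omega\in\partial\calR(0),\ \zeta-\omega\in\calV^*\}.
\]

\subsection{Improved integrability and assumptions on the data}
For $z\in\Zu$ let $\langle L_zu,w\rangle=\int_\Omega(z^2+\eta)\boldC\varepsilon(u):\varepsilon(w)\dx$.

\begin{theorem}[Improved integrability, {\cite[Theorem~1.1 and Proposition~1.2]{HMW11}}]\label{thm:hmw}
There are $p>2$ and $C>0$ such that, for all $m\in[2,p]$ and $z\in\Zu$, the operator $L_z:\calU^m\to(\calU^{m'})^*$ is an isomorphism with $\norm{L_z^{-1}}\le C$.
\end{theorem}

We fix such a $p$ and set $q=\frac{3p}{p+1}$ (called $\tilde p$ in \cite{BRKM22}) and $r=\frac{3p}{p-2}$. Then
\begin{equation}\label{eq:exponents}
2<q<p,\qquad\frac1q=\frac1p+\frac1r,\qquad\frac2q=\frac1{r'}.
\end{equation}
The standing assumptions are
\begin{equation}\label{eq:data}
\alpha\ge r,\qquad\ell\in C^{1,1}\bigl([0,T];(\calU^{p'})^*\bigr).
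\end{equation}
For $u\in\calU^q$ we have $W(u)\in L^{r'}(\Omega)$, and $\calZ\subset L^{2r}(\Omega)$. So, apart from the load term, $\calE$ is a continuous polynomial on $\calU^q\times\calZ$. Consequently $\calE$ is of class $C^1$ on $[0,T]\times\calU^q\times\calZ$ and Lipschitz on bounded sets, with
\[
\D_u\calE(t,u,z)=L_zu-\ell(t)\quad(z\in\Zu),\qquad
\langle\D_z\calE(t,u,z),v\rangle=\kappa(z,v)_\calZ+\int_\Omega zW(u)v\dx .
\]

\subsection{Driving force and slope}
Let $t\in[0,T]$ and $z\in\Zu$. The minimizer of $\calE(t,\cdot,z)$ on $\calU$ is $\umin(t,z)=L_z^{-1}\ell(t)$. By Theorem~\ref{thm:hmw} it is bounded in $\calU^p$, uniformly in $(t,z)$. We define $f(t,z)\in L^{r'}(\Omega)$ and $F(t,z)\in\calZ^*$ by
\begin{equation}\label{eq:F}
f(t,z)=\kappa-zW(\umin(t,z)),\qquad\langle F(t,z),v\rangle=\int_\Omega f(t,z)v\dx-\kappa(z,v)_\calZ .
\end{equation}
In terms of $\calE$ and $\calR$,
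\begin{equation}\label{eq:FER}
\langle F(t,z),v\rangle=-\langle\D_z\calE(t,\umin(t,z),z),v\rangle-\calR(v)\qquad\text{for }v\in\calZ,\ v\le0 .
\end{equation}
The \emph{slope} is
\[
\lambda(t,z)=\sup_{v\in B}\langle F(t,z),v\rangle\in[0,\infty],\qquad\text{where}\quad B=\{v\in\calZ:v\le0,\ \norm{v}_\calV\le1\}.
\]
The next two lemmas are proved in Appendices~\ref{app:A} and~\ref{app:B}.

\begin{lemma}[Lipschitz dependence]\label{lem:lip}
There is $L>0$ such that for all $t_1,t_2\in[0,T]$ and $z_1,z_2\in\Zu$
\[
\norm{\umin(t_1,z_1)-\umin(t_2,z_2)}_{\calU^q}+\norm{f(t_1,z_1)-f(t_2,z_2)}_{r'}\le L\bigl(|t_1-t_2|+\norm{z_1-z_2}_r\bigr).
\]
\end{lemma}

\begin{lemma}[The slope as a distance]\label{lem:dist}
For all $t\in[0,T]$ and $z\in\Zu$,
\[
\lambda(t,z)=\dist_{\calV^*}\bigl(-\D_z\calE(t,\umin(t,z),z),\partial\calR(0)\bigr).
\]
\end{lemma}

By Lemma~\ref{lem:lip} and the compactness of $\calZ\subset L^r(\Omega)$, each function $(t,z)\mapsto\langle F(t,z),v\rangle$ is weakly sequentially continuous on $[0,T]\times\Zu$. Their supremum therefore satisfies
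\begin{equation}\label{eq:lsc}
t_n\to t,\quad z_n\rightharpoonup z\text{ in }\calZ\qquad\Longrightarrow\qquad\lambda(t,z)\le\liminf_{n\to\infty}\lambda(t_n,z_n).
\end{equation}

\section{The approximation scheme and its convergence}

As in \cite{BRKM22}, we assume that the initial value satisfies
\begin{equation}\label{eq:init}
\zin\in\Zu\qquad\text{and}\qquad\D_z\calE(0,\tilde u,\zin)\in\calV^*\quad\text{for some }\tilde u\in\calU^q .
\end{equation}
Since $F(0,\zin)+\D_z\calE(0,\tilde u,\zin)=f(0,\zin)+\zin W(\tilde u)\in L^{r'}(\Omega)\subset\calV^*$, this implies
\begin{equation}\label{eq:initslope}
\lambda(0,\zin)<\infty .
\end{equation}
Let $\rho\in(0,1)$. We do not indicate the dependence of the iterates on $\rho$. The letter $C$ stands for constants that are independent of $\rho$, $k$ and the choices made in step (2) below.

\begin{scheme}
Set $t_{-1}=t_0=0$, $z_{-1}=\zin$ and $u_{-1}=\umin(0,\zin)$. For $k=0,1,2,\dots$ do the following.
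\begin{enumerate}
\item Set $z_{k,0}=z_{k-1}$, and for $i=1,2,\dots$
\begin{align*}
u_{k,i}&=\umin(t_k,z_{k,i-1}),\\
z_{k,i}&=\argmin\{\calE(t_k,u_{k,i},z)+\calR(z-z_{k-1}):z\in\calZ,\ \norm{z-z_{k-1}}_\calV\le\rho\}.
\end{align*}
\item Let $(u_k,z_k)$ be any accumulation point of $(u_{k,i},z_{k,i})_i$ in the norm of $\calU^q\times\calZ$.
\item Set $t_{k+1}=\min\{t_k+\rho-\norm{z_k-z_{k-1}}_\calV,\ T\}$.
\end{enumerate}
\end{scheme}

For $k\ge0$ we denote the discrete velocities by $v_k=(z_k-z_{k-1})/\rho$ and $\tau_k=(t_k-t_{k-1})/\rho$.

\subsection{The alternate minimization iterates}

\begin{proposition}[Outcome of the inner loop]\label{prop:inner}
Let $t_k\in[0,T]$ and $z_{k-1}\in\Zu$. Then the iterates in step~\textup{(1)} are well defined and have an accumulation point. Every accumulation point $(u_k,z_k)$ satisfies $z_k\in\Zu$, $u_k=\umin(t_k,z_k)$ and
\begin{equation}\label{eq:max}
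v_k\in B,\qquad\langle F(t_k,z_k),v_k\rangle=\lambda(t_k,z_k).
\end{equation}
\end{proposition}

\begin{proof}
The problem for $z$ is to minimize $J(u,z)=\calE(t_k,u,z)+\kappa\int_\Omega(z_{k-1}-z)\dx$ over the closed convex set $K=z_{k-1}+\rho B$. For $u\in\calU^q$ the functional $J(u,\cdot)$ is continuous, and $J(u,\cdot)-\frac\kappa2\norm{\cdot}_\calZ^2$ is convex. So there is a unique minimizer $\zmin(u)$, and
\begin{equation}\label{eq:growth}
J(u,\zmin(u))+\frac\kappa2\norm{y-\zmin(u)}_\calZ^2\le J(u,y)\qquad\text{for all }y\in K.
\end{equation}
If $y\in K$, then $y^+=\max\{y,0\}$ satisfies $y\le y^+\le z_{k-1}$, so that $y^+\in K$ and $J(u,y^+)\le J(u,y)$. Hence $\zmin(u)\in\Zu$. By induction the iterates $w_i=u_{k,i}$ and $y_i=z_{k,i}$ exist, and $(w_i)$ is bounded in $\calU^p$.

From $J(w_{i+1},y_i)\le J(w_i,y_i)$ and \eqref{eq:growth} we get
\[
J(w_{i+1},y_i)+\frac\kappa2\norm{y_i-y_{i-1}}_\calZ^2\le J(w_i,y_{i-1}).
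\]
As $J(w_{i+1},y_i)\ge\frac\kappa2\norm{y_i}_\calZ^2-C$, the sequence $(y_i)$ is bounded in $\calZ$ and $y_i-y_{i-1}\to0$ in $\calZ$.

Consider any subsequence along which $y_i\rightharpoonup y$ in $\calZ$. Then $y\in\Zu$ and $y_{i-1}\to y$ in $L^r(\Omega)$, so Lemma~\ref{lem:lip} gives $w_i\to w:=\umin(t_k,y)$ in $\calU^q$. In particular $\delta_i:=\sup_{z\in\Zu}|J(w_i,z)-J(w,z)|\to0$. With $y^*=\zmin(w)$, estimate \eqref{eq:growth} and the minimality of $y_i$ yield
\[
\frac\kappa2\norm{y_i-y^*}_\calZ^2\le J(w,y_i)-J(w,y^*)\le J(w_i,y_i)-J(w_i,y^*)+2\delta_i\le2\delta_i .
\]
Thus $y=y^*$ and the subsequence converges strongly. Accumulation points therefore exist, and each of them satisfies $z_k\in\Zu$, $u_k=\umin(t_k,z_k)$ and $z_k=\zmin(u_k)$. Since $\D_zJ(u_k,z_k)=-F(t_k,z_k)$, minimality of $z_k$ on $K$ gives $\langle F(t_k,z_k),v-v_k\rangle\le0$ for all $v\in B$. This is \eqref{eq:max}.
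\end{proof}

By induction, Algorithm~1 is well defined for all $k\ge0$, and step~(3) shows that
\begin{equation}\label{eq:step}
\tau_k\in[0,1],\qquad\tau_{k+1}+\norm{v_k}_\calV\le1,\quad\text{with equality if }t_{k+1}<T .
\end{equation}

\subsection{A uniform bound for the outer iterates}

\begin{proposition}[A priori estimate and number of steps]\label{prop:apriori}
We have
\begin{equation}\label{eq:apriori}
\sum_{k=0}^\infty\rho\norm{v_k}_\calZ^2\le C .
\end{equation}
Moreover, there is a first index $N(\rho)$ with $t_{N(\rho)}=T$, and $S_\rho:=N(\rho)\rho$ satisfies $T\le S_\rho\le C$.
\end{proposition}

\begin{proof}
For $k\ge-1$ write $F_k=F(t_k,z_k)$ and $\lambda_k=\lambda(t_k,z_k)$. All $\lambda_k$ are finite, by \eqref{eq:initslope} and \eqref{eq:max}. Let $k\ge0$. Then $\lambda_k=\langle F_k,v_k\rangle$, whereas $\lambda_{k-1}\ge\langle F_{k-1},v_k\rangle$ because $v_k\in B$. With \eqref{eq:F} and Lemma~\ref{lem:lip} we obtain
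\[
\lambda_k-\lambda_{k-1}\le\langle F_k-F_{k-1},v_k\rangle\le-\kappa\rho\norm{v_k}_\calZ^2+L\rho\bigl(\tau_k+\norm{v_k}_r\bigr)\norm{v_k}_r .
\]
Since $\tau_k\in[0,1]$ and $B$ is bounded in $L^1(\Omega)$, inequality \eqref{eq:ehrling} gives
\[
L\bigl(\tau_k+\norm{v_k}_r\bigr)\norm{v_k}_r\le L\tau_k+2L\norm{v_k}_r^2\le L\tau_k+\frac\kappa2\norm{v_k}_\calZ^2+C\norm{v_k}_1 .
\]
As $v_k\le0$, it follows that
\[
\lambda_k-\lambda_{k-1}+\frac\kappa2\rho\norm{v_k}_\calZ^2\le L(t_k-t_{k-1})+C\int_\Omega(z_{k-1}-z_k)\dx .
\]
The differences telescope. Because $\lambda_k\ge0$ and $0\le z_k\le1$, summation bounds $\frac\kappa2\sum_k\rho\norm{v_k}_\calZ^2$ by $\lambda(0,\zin)+LT+C|\Omega|$. This proves \eqref{eq:apriori}.

Suppose that $t_n<T$. For $0\le k<n$ we have $\norm{v_k}_\calV=1-\tau_{k+1}$ by \eqref{eq:step}, and hence $1\le2\tau_{k+1}+\norm{v_k}_\calV^2$. Multiplying by $\rho$, summing and using \eqref{eq:apriori}, we find $n\rho\le2T+C$. So $N(\rho)$ is finite and $S_\rho\le2T+C+1$. Finally, $S_\rho\ge T$ because $\tau_k\le1$.
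\end{proof}

\subsection{The interpolants}\label{sec:interp}
For $x\in\{t,u,z\}$ let $\hat x_\rho$ be the continuous function on $[-\rho,\infty)$ that takes the value $x_k$ at $k\rho$ and is affine in between. The piecewise constant interpolants are $\overline x_\rho(s)=x_{\lceil s/\rho\rceil}$ and $\underline x_\rho(s)=x_{\lfloor s/\rho\rfloor}$. On $((k-1)\rho,k\rho)$ we have $\hat t_\rho'=\tau_k$ and $\hat z_\rho'=v_k$. Thus \eqref{eq:max}, \eqref{eq:step}, \eqref{eq:apriori}, Lemma~\ref{lem:lip} and $\alpha\ge r$ give
\begin{equation}\label{eq:bounds}
0\le\hat t_\rho'\le1,\qquad\hat z_\rho'\in B,\qquad\norm{\hat u_\rho'}_{\calU^q}\le L\bigl(1+\norm{\hat z_\rho'}_r\bigr)\le C,\qquad\int_{-\rho}^\infty\norm{\hat z_\rho'}_\calZ^2\ds\le C .
\end{equation}
In particular $\norm{\hat z_\rho(b)-\hat z_\rho(a)}_\calZ\le C|b-a|^{1/2}$, and
\begin{equation}\label{eq:close}
|t_k-t_{k-1}|+\norm{u_k-u_{k-1}}_{\calU^q}+\norm{z_k-z_{k-1}}_\calZ\le C\sqrt\rho\qquad\text{for all }k\ge0 .
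\end{equation}
Hence the three kinds of interpolants differ by at most $C\sqrt\rho$ in $\R\times\calU^q\times\calZ$, and $\norm{\hat z_\rho(0)-\zin}_\calZ\le C\sqrt\rho$.

\begin{lemma}[Two discrete inequalities]\label{lem:discrete}
For $0\le a\le b$ and $\sigma\ge0$,
\begin{gather}
\hat t_\rho(b)-\hat t_\rho(a)+\norm{\hat z_\rho(b)-\hat z_\rho(a)}_\calV\le b-a+\rho,\label{eq:speed}\\
\int_0^\sigma\lambda(\overline t_\rho,\overline z_\rho)\ds+\frac\kappa2\norm{\hat z_\rho(\sigma)}_\calZ^2
\le\frac\kappa2\norm{\hat z_\rho(0)}_\calZ^2+\int_0^\sigma\!\!\int_\Omega f(\overline t_\rho,\overline z_\rho)\,\hat z_\rho'\dx\ds .\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{eq:step}, $\hat t_\rho'(s+\rho)+\norm{\hat z_\rho'(s)}_\calV\le1$ for a.a.\ $s$. Integration over $(a,b)$ gives \eqref{eq:speed}, since $\hat t_\rho(b+\rho)\ge\hat t_\rho(b)$ and $\hat t_\rho(a+\rho)\le\hat t_\rho(a)+\rho$.

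On $((k-1)\rho,k\rho)$, relation \eqref{eq:max} reads
\[
\lambda(\overline t_\rho,\overline z_\rho)+\kappa(\overline z_\rho,\hat z_\rho')_\calZ=\int_\Omega f(\overline t_\rho,\overline z_\rho)\,\hat z_\rho'\dx .
\]
There $\overline z_\rho=\hat z_\rho+(k\rho-s)\hat z_\rho'$, so $(\overline z_\rho,\hat z_\rho')_\calZ\ge\frac12\frac{\mathrm d}{\mathrm ds}\norm{\hat z_\rho}_\calZ^2$. Integration over $(0,\sigma)$ gives \eqref{eq:key}.
\end{proof}

\subsection{Convergence to a parameterized BV solution}

\begin{theorem}[Convergence of the scheme]\label{thm:main}
In the setting of Section~\ref{sec:setup}, assume \eqref{eq:data} and \eqref{eq:init}. Every null sequence in $(0,1)$ has a subsequence $(\rho_n)$ for which $S_{\rho_n}\to S\in[T,\infty)$ and for which there are
\[
\hat t\in W^{1,\infty}(0,S),\qquad\hat u\in W^{1,\infty}(0,S;\calU^q),\qquad\hat z\in W^{1,\infty}(0,S;\calV)\cap H^1(0,S;\calZ)
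\]
with the following properties.
\begin{enumerate}
\item[(a)] $(\hat t_{\rho_n},\hat u_{\rho_n},\hat z_{\rho_n})\to(\hat t,\hat u,\hat z)$ weakly$^*$ in $W^{1,\infty}(0,S;\R\times\calU^q\times\calV)$. Moreover, $\hat z_{\rho_n}\to\hat z$ weakly$^*$ in $L^\infty(0,S;\calZ)$ and weakly in $H^1(0,S;\calZ)$.
\item[(b)] The triples $(\hat t_{\rho_n},\hat u_{\rho_n},\hat z_{\rho_n})$, $(\overline t_{\rho_n},\overline u_{\rho_n},\overline z_{\rho_n})$ and $(\underline t_{\rho_n},\underline u_{\rho_n},\underline z_{\rho_n})$ converge to $(\hat t,\hat u,\hat z)$ in the norm of $\R\times\calU^q\times\calZ$, uniformly on $[0,S]$.
\item[(c)] $\hat t(0)=0$, $\hat t(S)=T$, $\hat z(0)=\zin$, $\hat u(0)=\umin(0,\zin)$, and $\D_u\calE(\hat t(s),\hat u(s),\hat z(s))=0$ in $\calU^*$ for all $s\in[0,S]$.
\item[(d)] Almost everywhere in $(0,S)$,
\[
\hat t'\ge0,\qquad\hat t'+\norm{\hat z'}_\calV\le1,\qquad\hat t'\,\dist_{\calV^*}\bigl(-\D_z\calE(\hat t,\hat u,\hat z),\partial\calR(0)\bigr)=0 .
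\]
\item[(e)] For all $\sigma\in[0,S]$,
\begin{multline*}
\calE(\hat t(\sigma),\hat u(\sigma),\hat z(\sigma))+\int_0^\sigma\calR(\hat z')+\norm{\hat z'}_\calV\dist_{\calV^*}\bigl(-\D_z\calE(\hat t,\hat u,\hat z),\partial\calR(0)\bigr)\ds\\
=\calE(0,\hat u(0),\zin)+\int_0^\sigma\partial_t\calE(\hat t,\hat u,\hat z)\,\hat t'\ds .
\end{multline*}
\end{enumerate}
\end{theorem}

Properties (c)--(e) say that $(\hat t,\hat u,\hat z)$ is a $\calV$-parameterized BV solution. Statement (b) contains the corresponding assertions of \cite{BRKM22}, namely uniform convergence in $\R\times L^2(\Omega,\R^2)\times\calV$ and pointwise weak convergence in $\R\times\calU^q\times\calZ$.

\begin{proof}
We write the index $n$ in place of $\rho_n$.

\emph{Step 1: Compactness.} By Proposition~\ref{prop:apriori} and \eqref{eq:bounds} there is a subsequence with $S_{\rho_n}\to S\in[T,\infty)$, $\hat t_n\to\hat t$ uniformly on $[0,S]$, and $\hat z_n\rightharpoonup\hat z$ in $H^1(0,S;\calZ)$. Point evaluation is a bounded linear map on this space, so $\hat z_n(s)\rightharpoonup\hat z(s)$ in $\calZ$ for every $s$, and $\hat z(s)\in\Zu$. By the compact embedding and equicontinuity, $\hat z_n\to\hat z$ in $L^r(\Omega)$ uniformly on $[0,S]$. By \eqref{eq:close}, the piecewise constant interpolants have the same pointwise and uniform limits. Lemma~\ref{lem:lip} now shows that, uniformly on $[0,S]$,
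\begin{equation}\label{eq:uniform}
\overline u_n=\umin(\overline t_n,\overline z_n)\to\hat u:=\umin(\hat t,\hat z)\ \text{ in }\calU^q,\qquad f(\overline t_n,\overline z_n)\to f(\hat t,\hat z)\ \text{ in }L^{r'}(\Omega).
\end{equation}
By \eqref{eq:close}, $\hat u_n$ and $\underline u_n$ also converge uniformly to $\hat u$.

The sequences in (a) are bounded by \eqref{eq:bounds}, and their limits have just been identified. This gives (a) and the stated regularity. Statement (c) follows from the definition of $\hat u$, from $\hat z_n(0)\to\zin$, and from $\hat t_n(0)=0$ and $|\hat t_n(S)-T|\le|S-S_{\rho_n}|$. In the limit, $\hat t$ is non-decreasing, $\hat z$ is non-increasing, and \eqref{eq:speed} holds without the term $\rho$. Taking difference quotients we obtain
\begin{equation}\label{eq:admissible}
\hat t'\ge0,\qquad\hat z'\le0,\qquad\hat t'+\norm{\hat z'}_\calV\le1\qquad\text{a.e. in }(0,S).
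\end{equation}

\emph{Step 2: The limit velocity attains the slope.} Put $\hat F=F(\hat t,\hat z)$ and $\hat\lambda=\lambda(\hat t,\hat z)$. The function $\hat\lambda$ is lower semicontinuous by \eqref{eq:lsc}, hence measurable. For $\sigma\in[0,S]$ let
\[
\delta(\sigma)=\limsup_{n\to\infty}\norm{\hat z_n(\sigma)-\hat z(\sigma)}_\calZ^2=\limsup_{n\to\infty}\norm{\hat z_n(\sigma)}_\calZ^2-\norm{\hat z(\sigma)}_\calZ^2 ,
\]
where the second equality holds by weak convergence. We take the upper limit in \eqref{eq:key}. The right-hand side converges, because $\hat z_n(0)\to\hat z(0)$ strongly in $\calZ$, $\hat z_n'\rightharpoonup\hat z'$ in $L^2(0,S;L^r(\Omega))$, and \eqref{eq:uniform} holds. To the integral on the left we apply \eqref{eq:lsc} and Fatou's lemma. The result is
\begin{equation}\label{eq:limit}
\begin{split}
\int_0^\sigma\hat\lambda\ds+\frac\kappa2\delta(\sigma)
&\le\frac\kappa2\norm{\hat z(0)}_\calZ^2-\frac\kappa2\norm{\hat z(\sigma)}_\calZ^2+\int_0^\sigma\!\!\int_\Omega f(\hat t,\hat z)\,\hat z'\dx\ds\\
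&=\int_0^\sigma\langle\hat F,\hat z'\rangle\ds .
\end{split}
\end{equation}
In particular $\hat\lambda$ is integrable, and so finite a.e. On the other hand, the definition of $\lambda$ and \eqref{eq:admissible} give
\begin{equation}\label{eq:chain}
\langle\hat F,\hat z'\rangle\le\norm{\hat z'}_\calV\,\hat\lambda\le(1-\hat t')\,\hat\lambda\le\hat\lambda\qquad\text{a.e. in }(0,S).
\end{equation}
Comparing \eqref{eq:chain} with \eqref{eq:limit}, we see that $\delta\equiv0$ and that equality holds a.e.\ throughout \eqref{eq:chain}.

\emph{Step 3: Conclusion.} Since $\delta\equiv0$, we have $\hat z_n(\sigma)\to\hat z(\sigma)$ in $\calZ$ for every $\sigma$. By equicontinuity the convergence is uniform, and with \eqref{eq:close} and Step~1 this proves (b). The last equality in \eqref{eq:chain} says that $\hat t'\hat\lambda=0$. Together with \eqref{eq:admissible} and Lemma~\ref{lem:dist}, this is (d).

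The curve $(\hat t,\hat u,\hat z)$ is absolutely continuous and a.e.\ differentiable in $\R\times\calU^q\times\calZ$, and $\calE$ is $C^1$ and Lipschitz on bounded sets. So $\calE(\hat t,\hat u,\hat z)$ is absolutely continuous and the chain rule applies. Using $\D_u\calE(\hat t,\hat u,\hat z)=0$, identity \eqref{eq:FER} and the first equality in \eqref{eq:chain}, we find a.e.
\begin{align*}
\frac{\mathrm d}{\mathrm ds}\calE(\hat t,\hat u,\hat z)-\partial_t\calE(\hat t,\hat u,\hat z)\,\hat t'
&=\langle\D_z\calE(\hat t,\hat u,\hat z),\hat z'\rangle\\
&=-\calR(\hat z')-\langle\hat F,\hat z'\rangle=-\calR(\hat z')-\norm{\hat z'}_\calV\,\hat\lambda .
\end{align*}
Integration and Lemma~\ref{lem:dist} give (e).
\end{proof}

\begin{remark}[Other norms]
The assumption $\alpha\ge r$ was used only to deduce \eqref{eq:initslope} from \eqref{eq:init} and to bound $\hat u_\rho'$ uniformly in \eqref{eq:bounds}. Without it, $\hat u_\rho'$ is still bounded in $L^2(0,\infty;\calU^q)$ up to a constant, since $\norm{\hat u_\rho'}_{\calU^q}\le L(1+\norm{\hat z_\rho'}_r)$; in particular it is bounded in $L^2(0,S;\calU^q)$ for every $S$. Theorem~\ref{thm:main} therefore remains true, with the same proof, for $\calV=L^\alpha(\Omega)$ with any $1<\alpha<\infty$ and for $\calV=\calZ$. One has to assume \eqref{eq:initslope} for $\zin\in\Zu$ in place of \eqref{eq:init}, and to replace $W^{1,\infty}(0,S;\calU^q)$ by $H^1(0,S;\calU^q)$. This includes all the norms used in the numerical experiments of \cite{BRKM22}. An auxiliary space distinct from $\calV$, here $L^r(\Omega)$, also appears in the hypotheses of \cite{AM22}.
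\end{remark}

\appendix

\section{Continuous dependence}\label{app:A}

The estimate for the displacement is \cite[Lemma~2.5]{KRZ13}; we include the argument.

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
The functions $u_j=\umin(t_j,z_j)$ are uniformly bounded in $\calU^p$ and satisfy
\[
L_{z_1}(u_1-u_2)=\ell(t_1)-\ell(t_2)+(L_{z_2}-L_{z_1})u_2 .
\]
We have $|z_1^2-z_2^2|\le2|z_1-z_2|$ and $\frac1r+\frac1p=\frac1q$. By H\"older's inequality and \eqref{eq:data}, the right-hand side is therefore bounded in $(\calU^{q'})^*$ by $C(|t_1-t_2|+\norm{z_1-z_2}_r)$. Theorem~\ref{thm:hmw} with $m=q$ gives the estimate for $u_1-u_2$. Next,
\[
f(t_2,z_2)-f(t_1,z_1)=(z_1-z_2)W(u_1)+z_2\,\boldC\varepsilon(u_1+u_2):\varepsilon(u_1-u_2).
\]
By \eqref{eq:exponents}, $\frac1r+\frac2p=\frac1p+\frac1q\le\frac1{r'}$. So H\"older's inequality bounds the $L^{r'}$ norm of the right-hand side by $C(\norm{z_1-z_2}_r+\norm{u_1-u_2}_{\calU^q})$.
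\end{proof}

\section{Convex analysis}\label{app:B}

\begin{proof}[Proof of Lemma~\ref{lem:dist}]
We omit the arguments $(t,z)$ and put $\zeta=-\D_z\calE(t,\umin(t,z),z)$. Let $\omega\in\partial\calR(0)$ with $\zeta-\omega\in\calV^*$, and let $v\in B$. By \eqref{eq:FER}, $\langle F,v\rangle\le\langle\zeta-\omega,v\rangle\le\norm{\zeta-\omega}_{\calV^*}$. So $\lambda$ is at most the distance.

For the converse we may assume $\lambda<\infty$. Then $\langle F,v\rangle\le\lambda\norm{v}_\calV$ for all $v\le0$ in $\calZ$. Hence
\[
P(w)=\inf\{\lambda\norm{w+v}_\calV-\langle F,v\rangle:v\in\calZ,\ v\le0\},\qquad w\in\calZ,
\]
satisfies $|P(w)|\le\lambda\norm{w}_\calV$. It is sublinear because the infimum is taken over a convex cone. The Hahn--Banach theorem provides a linear functional $\xi\le P$ on $\calZ$. Then $\xi\in\calV^*$ with $\norm{\xi}_{\calV^*}\le\lambda$. For $v\le0$ we have $\langle\xi,-v\rangle\le P(-v)\le-\langle F,v\rangle$, which by \eqref{eq:FER} means $\langle\zeta-\xi,v\rangle\le\calR(v)$. Thus $\zeta-\xi\in\partial\calR(0)$, and the distance is at most $\lambda$.
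\end{proof}

\end{document}
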